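\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\hbox{-}}
\newcommand{\stmt}[2]{\par\medskip\noindent(#1)\quad\textit{#2}\par\smallskip\noindent}

\title{Detecting a hole of length a multiple of three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hole is an induced cycle of length at least four. Even holes and odd holes can be detected in polynomial time, even when a fixed lower bound is placed on their length. In 2020, Cook and Seymour asked whether holes of length a multiple of three can also be detected in polynomial time. We give a deterministic algorithm for this problem that runs in time $2^{n^{o(1)}}$ on $n$-vertex graphs. Hence neither this problem nor the recognition of ternary graphs is NP-hard, unless the Exponential Time Hypothesis fails. The algorithm rests on a structural theorem: every $n$-vertex graph with no hole of length a multiple of three has neighbor-depth $2^{O(\sqrt{\log n\log\log n})}$. This theorem also gives a $2^{n^{o(1)}}$-time algorithm for the maximum weight stable set problem in these graphs.
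\end{abstract}

\section{Introduction}

\subsection{Definitions}
Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. We write $|G|$ for the number of vertices of $G$, $\|P\|$ for the length of a path $P$, and $N[v]$ for the set consisting of $v$ and its neighbors. The \emph{neighbors} of a set $D$ are the vertices outside $D$ with a neighbor in $D$; they form the set $N(D)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. All congruences are modulo three, and logarithms have base two.

A \emph{hole} is an induced cycle of length at least four. A \emph{$0$-hole} is a hole whose length is a multiple of three, and a graph with none is \emph{$0$-hole-free}. A graph is \emph{ternary} if it is $0$-hole-free and has no triangle.

A graph $F$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected \emph{branch sets} $X_v$ $(v\in V(F))$ such that $X_u,X_v$ are joined by an edge exactly when $uv\in E(F)$. For any set $U$, a \emph{$U$-separator} of a graph $H$ is a set $S\subseteq V(H)$ such that every component of $H\setminus S$ contains at most $|U|/2$ members of $U$. We do not require $U\subseteq V(H)$.

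The \emph{neighbor-depth} $\nd(G)$ was introduced by Bergougnoux, Korhonen and Razgon~\cite{BKR}. We use the following form of the definition. Only the null graph has neighbor-depth zero, and for $k\ge1$ we have $\nd(G)\le k$ if every nonnull connected induced subgraph $H$ of $G$ has a vertex $v$ with $\nd(H\setminus N[v])\le k-1$. Deleting vertices does not increase neighbor-depth, and $\nd(G)$ is the maximum neighbor-depth of a component of $G$. Moreover,
\begin{equation}\label{eq:pivot}
\text{if $\nd(G\setminus N[v])\le k-1$, then $\nd(G)\le k$ if and only if $\nd(G\setminus v)\le k$.}\tag{$*$}
\end{equation}

\subsection{Overview}
Cook's thesis~\cite{Cook} and the paper of Cook and Seymour~\cite{CS} give a polynomial-time algorithm to detect an even hole of length at least $\ell$, for each fixed $\ell$. Cook and Seymour point out that earlier work dealt almost entirely with parity. They ask whether a $0$-hole can be detected in polynomial time, and they single out the recognition of ternary graphs as a case for which no approach was known.

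We show that both problems can be solved in time $2^{n^{o(1)}}$. We know of no earlier subexponential algorithm for either. Our algorithm is not polynomial, so the question as asked remains open. It does rule out the usual form of a negative answer: if either problem were NP-hard, then every problem in NP could be solved in time $2^{n^{o(1)}}$, contrary to the Exponential Time Hypothesis.

\subsection{Related work}
Bienstock~\cite{Bie} proved that it is NP-hard to detect an odd hole, or an even hole, through a given vertex. Without the given vertex there are polynomial-time algorithms for even holes~\cite{CCKV,CKS}, odd holes~\cite{CSSS}, long odd holes~\cite{CSS} and long even holes~\cite{CS}. Most of these ``clean'' a shortest hole of the required kind and then rebuild it from shortest paths. Our method is different.

Ternary graphs have been studied because of conjectures of Kalai and Meshulam. They have bounded chromatic number~\cite{BCT}, their numbers of even and of odd stable sets differ by at most one~\cite{KM}, and their independence complexes are contractible or homotopy equivalent to spheres~\cite{Kim}. Bonamy, Charbit and Thomass\'e~\cite{BCT} construct $0$-holes by joining pieces that can be traversed with different residues, and we use the same principle.

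The $0$-hole-free graphs exclude a fixed planar graph as an induced minor (Lemma~\ref{lem:minor}). The results of Korhonen and Lokshtanov~\cite{KL} therefore give a $2^{\tilde O(n^{2/3})}$-time algorithm for the stable set problem in this class. Excluding a planar induced minor is not enough for a bound like ours, since Bonnet and Chang~\cite{BC} showed that the stable set problem can remain NP-hard. It can remain NP-hard even when there are balanced separators dominated by boundedly many vertices~\cite{CMPR}.

The idea of branching on a vertex whose neighborhood reduces a potential function comes from the algorithms for $P_t$-free graphs of Gartland and Lokshtanov~\cite{GL} and of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR}. Neighbor-depth was defined in~\cite{BKR} to capture such branching.

\section{Technical overview}
Our main result is the following.

\begin{theorem}\label{thm:main}
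There is a deterministic algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$ with $n$ vertices.
\item[Output:] A hole of $G$ whose length is a multiple of three, or a determination that there is none.
\item[Running time:] $n^{O(k)}$, where $k=2^{O(\sqrt{\log n\log\log n})}$. In particular, the running time is $2^{n^{o(1)}}$.
\end{description}
\end{theorem}

It follows from a structural theorem.

\begin{theorem}\label{thm:depth}
Every $0$-hole-free graph with $n$ vertices has neighbor-depth $2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

The proof has the following steps.
\begin{itemize}
\item Suppose that all induced paths between certain terminals have the same residue. We show that the neighborhood of a single vertex separates the terminals in a balanced way (Section~\ref{sec:rigid}).
\item If two nonadjacent vertices are joined by induced paths of two residues on each side of a separation, then there is a $0$-hole. We deduce that one side of any separation can be broken up by deleting few neighborhoods (Section~\ref{sec:side}).
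\item We show that a separator can be made much smaller, provided that its vertices and the components it leaves all have few neighbors in it (Section~\ref{sec:torso}).
\item A binary search through the components makes that proviso true. This gives a recursion on the size of the separator, and proves Theorem~\ref{thm:depth} (Section~\ref{sec:depth}).
\item Finally, we detect $0$-holes in graphs of small neighbor-depth (Section~\ref{sec:alg}).
\end{itemize}

Until Section~\ref{sec:alg}, $n$ is a sufficiently large integer and $G$ is a $0$-hole-free graph with at most $n$ vertices. We phrase the argument as a game whose \emph{positions} are the induced subgraphs of $G$. In each \emph{round}, an adversary first deletes any vertices he likes. Then we \emph{play} a vertex $v$ of the remaining position, and $N[v]$ is deleted.

All our goals will be properties of positions that are preserved by deleting vertices and hold for the null graph. We can \emph{force} a property \emph{in $k$ rounds from $H$} if, starting from $H$, we have a strategy that achieves it after playing at most $k$ vertices. A strategy for an induced subgraph $H'$ of the current position can always be used, by looking only at the part of the position inside $H'$.

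\begin{lemma}\label{lem:game}
Suppose that from every position $H$ we can force, in $k$ rounds, that every component has at most $|H|/2$ vertices. Then $\nd(G)\le k(1+\log n)$.
\end{lemma}
\begin{proof}
We first show that if we can force neighbor-depth at most $m$ in $j$ rounds from $H$, then $\nd(H)\le m+j$. This is clear for $j=0$. For $j>0$, let the adversary begin by deleting everything except a nonnull connected subgraph $H'$. If $\nd(H')\le m$, then some $v\in V(H')$ has $\nd(H'\setminus N[v])<m$. Otherwise our strategy plays some $v$, and $\nd(H'\setminus N[v])\le m+j-1$ by induction. This proves the claim. It follows by induction on $|H|$ that $\nd(H)\le k(1+\log|H|)$ for every nonnull position $H$.
\end{proof}

\section{Terminals joined by paths of one residue}\label{sec:rigid}

The main result of this section is the following.

\begin{theorem}\label{thm:rigid}
Let $J$ be a connected $0$-hole-free graph, and let $M$ be a set of at least three vertices of degree one, called \emph{terminals}. Suppose that every induced path between two terminals has length $\equiv0$. Then there is a vertex $c$ of degree at least three such that every component of $J\setminus N[c]$ contains at most $|M|/2$ terminals.
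\end{theorem}

Fix $J$ and $M$ as in the theorem. An induced subgraph $\Sigma$ of $J$ is \emph{optimal} if it is connected, contains $M$, and has as few vertices as possible subject to this. In an optimal subgraph, every vertex $v\notin M$ is a cut-vertex, and every component of $\Sigma\setminus v$ contains a terminal.

\begin{lemma}\label{lem:shape}
Let $\Sigma$ be optimal. Then $\Sigma$ has disjoint connected induced subgraphs $\Sigma_1,\dots,\Sigma_d$ with $d\ge3$, called \emph{branches}, and vertices $r_i\in\Sigma_i$, called \emph{roots}, such that each branch contains at least one and at most $|M|/2$ terminals, and one of the following holds.
\begin{itemize}
\item (Star case.) The branches are pairwise anticomplete. Exactly one vertex $c$ of $\Sigma$ lies outside them, and its neighbors in $\Sigma$ are the roots. Put $a=2$.
\item (Clique case.) The branches cover $\Sigma$, and the edges between distinct branches are exactly the edges $r_ir_j$ $(i\ne j)$. Each $r_i$ has exactly one neighbor in $\Sigma_i$. Put $a=1$.
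\end{itemize}
In both cases $D_i=\Sigma_i\setminus r_i$ is connected, and every induced path of $\Sigma_i$ from $r_i$ to a terminal has length $\equiv a$.
\end{lemma}
\begin{proof}
Let $B$ be a block of $\Sigma$ with at least three vertices. Each $x\in B$ is a cut-vertex, so some induced path of $\Sigma$ from $x$ to a terminal meets $B$ only in $x$. Choose any such path and let $a_x$ be its length. For every induced path $P$ of $B$ with distinct ends $x,y$, we have $a_x+\|P\|+a_y\equiv0$. Hence $a_x\equiv1$ if $x$ lies in a triangle of $B$, and $(a_x,a_y,a_z)\equiv(2,0,2)$ for every induced path $x\dd y\dd z$ of $B$.

Suppose that such a path $x\dd y\dd z$ exists. A shortest cycle of $B$ through $y$ is induced, and it is not a triangle because $a_y\equiv0$. So $y$ is also an end of an induced three-vertex path of $B$, which gives $a_y\equiv2$, a contradiction. Thus $B$ is a clique. An induced path of $\Sigma$ from $x\in B$ to a terminal therefore has length $\equiv 2$ if its first edge is in $B$, and length $\equiv 1$ otherwise.

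If a vertex $v$ lies in at least three blocks, then every induced path of $\Sigma$ from $v$ to a terminal has length $\equiv0$. Indeed, the lengths of three such paths starting in different blocks sum to zero in pairs. Consequently every vertex of a block with at least three vertices lies in exactly one other block, and that block is an edge.

The leaves of the block-cut tree of $\Sigma$ correspond to the terminals. This tree has a node of degree at least three whose deletion leaves at most $|M|/2$ leaves in each component. If this node is a cut-vertex we obtain the star case, and if it is a block we obtain the clique case. The statement about lengths follows from the above. Since $a\not\equiv0$, each root is not a terminal and lies in exactly two blocks, so $D_i$ is connected.
\end{proof}

We keep this notation. In both cases, the induced path of $\Sigma$ between two roots has length $a$. In the clique case let $c$ be any root. In the star case, call a vertex of $J$ a \emph{twin} if it is adjacent to every root and has no neighbor in $D_1\cup\dots\cup D_d$. Thus $c$ is a twin, and replacing $c$ by any other twin gives an optimal subgraph with the same branches and roots.

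A \emph{bypass for $c$} is a minimal connected subset of $J\setminus(\Sigma\cup N[c])$ that has neighbors in two of $D_1,\dots,D_d$. A bypass is an induced path. Every connected subset of $J\setminus N[c]$ that meets or has neighbors in two of $D_1,\dots,D_d$ includes a bypass.

\begin{lemma}\label{lem:bypass}
Let $Q$ be a bypass for $c$, with neighbors in $D_1$ and $D_2$. Then the star case holds and $Q$ contains a twin $q$. Moreover, for $i=1,2$ there is an induced path $R_i$ in $D_i\cup Q$ from a terminal in $D_i$ to $q$, such that $\|R_i\|\equiv0$ and $R_i\setminus q$ is anticomplete to all roots other than $r_i$.
\end{lemma}
\begin{proof}
Let $Q=q_1\dd\cdots\dd q_m$, where $q_1$ has a neighbor in $D_1$ and $q_m$ has a neighbor in $D_2$. If $m\ge2$, then by minimality there are no other edges between $Q$ and $D_1\cup\dots\cup D_d$ than those from $q_1$ to $D_1$ and from $q_m$ to $D_2$. For each $i$ choose a terminal $t_i\in D_i$. Let $P_1$ be an induced $t_1q_1$-path with interior in $D_1$, and let $P_2$ be an induced $t_2q_m$-path with interior in $D_2$. Then $P=P_1\cup Q\cup P_2$ is an induced path, so $\|P\|\equiv0$.

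\stmt{1}{The following cannot all hold: some branch is anticomplete to $Q$, $r_1$ has no neighbor in $Q\setminus q_1$, and $r_2$ has no neighbor in $Q\setminus q_m$.}
Suppose they do, with $\Sigma_3$ anticomplete to $Q$. Let $A_1$ be an induced $q_1r_1$-path with interior in $D_1$, and let $A_2$ be an induced $q_mr_2$-path with interior in $D_2$. The path $P_1\cup Q\cup A_2$, followed by the induced path of $\Sigma$ from $r_2$ to $t_3$, is induced. From this and symmetry,
\[
\|P_1\|+\|Q\|+\|A_2\|+2a\equiv0,\qquad \|P_2\|+\|Q\|+\|A_1\|+2a\equiv0.
\]
Adding these and subtracting $\|P\|$ gives $\|A_1\|+\|Q\|+\|A_2\|+a\equiv0$. The left side is the length of the induced cycle formed by $A_1,Q,A_2$ and the path of $\Sigma$ between $r_1$ and $r_2$. So this cycle is a triangle. Thus we are in the clique case, $m=1$, $q_1$ is adjacent to $r_1$ and $r_2$, and $\|P_1\|\equiv0$.

Let $s$ be the neighbor of $r_2$ in $D_2$, and let $S$ be an induced path of $D_2$ from any terminal to $s$. Then $\|S\|\equiv0$. If $q_1$ has no neighbor in $S\setminus s$, join $S$ to $P_1$ by the edge $sq_1$ if it exists, and by $s\dd r_2\dd q_1$ otherwise. This gives an induced path between terminals of length $\equiv1$ or $2$, which is impossible. So $s$ is not a terminal, and $q_1$ has a neighbor in every component of $D_2\setminus s$. But then $(\Sigma\setminus\{r_2,s\})\cup\{q_1\}$ is connected, contrary to the optimality of $\Sigma$. This proves (1).

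\stmt{2}{$m\ge2$, and in the star case neither $q_1$ nor $q_m$ is adjacent to $d-1$ roots outside its own branch ($\Sigma_1$ or $\Sigma_2$, respectively).}
If $m=1$, then by (1) the vertex $q_1$ has a neighbor in every branch. In the clique case, $(\Sigma\setminus\{r_1,r_2\})\cup\{q_1\}$ is then connected, a contradiction. In the star case, whenever $q_1$ has a neighbor in each of $\Sigma_2,\dots,\Sigma_d$, the set $(\Sigma\setminus\{c,r_1\})\cup\{q_1\}$ is connected, again a contradiction. The same applies to $q_m$. This proves (2).

\medskip
By (1) and (2), there is an edge between $Q$ and the roots other than $q_1r_1$ and $q_mr_2$. By symmetry, we may assume that some vertex of $Q\setminus q_m$ is adjacent to a root $r_j$ with $j\ne1$. Let $q$ be the first such vertex, and let $R_1$ be the subpath of $P$ from $t_1$ to $q$. Extending $R_1$ through $r_j$ to $t_j$ shows that $\|R_1\|\equiv-1-a$. If $q$ were nonadjacent to some root $r_l$ with $l\neq1$, we could instead extend $R_1$ through $r_j$ and $r_l$ to $t_l$. This would give an induced path of length $\equiv a\not\equiv0$. Hence $q$ is adjacent to all roots other than $r_1$, and it is the first neighbor of $r_3$ on $Q$.

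Let $q'$ be the last neighbor of $r_3$ on $Q$, and let $R_2$ be the subpath of $P$ from $t_2$ to $q'$. Extending $R_2$ through $r_3$ to $t_3$ gives $\|R_2\|\equiv-1-a$. If $q,q'$ were distinct and nonadjacent, then $R_1\cup\{r_3\}\cup R_2$ would be an induced path of length $\equiv-2a\not\equiv0$. So they are equal or adjacent. Since $\|P\|\equiv0$, they are equal in the star case and adjacent in the clique case.

In both cases $q'\ne q_1$; in the star case this follows from (2). We may therefore repeat the argument from the other end of $Q$. It shows that the last vertex of $Q$ adjacent to a root other than $r_2$ is adjacent to all roots other than $r_2$, and so this vertex is $q'$.

Thus every root is adjacent to $q$ or to $q'$. In the clique case this is impossible, because $c$ is a root and $Q$ avoids $N[c]$. In the star case $q=q'$ is an interior vertex of $Q$, so it is a twin, and $R_1,R_2$ are as required.
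\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
It suffices to choose $c$ so that there is no bypass for $c$, because then each component of $J\setminus N[c]$ meets at most one $D_i$. In the clique case any root will do, by Lemma~\ref{lem:bypass}. So assume the star case. Lemma~\ref{lem:bypass} applies to every twin, and gives the following.

\stmt{1}{If $q$ is a twin, then a connected subset of $J\setminus N[q]$ that contains no twin meets or has neighbors in at most one of $D_1,\dots,D_d$.}
For a twin $q$, let $W_i(q)$ be the component containing $D_i$ of
\[
J\setminus\Big(N[q]\cup\bigcup_{j\ne i}N[r_j]\Big).
\]
It contains no twin, and so by (1) it is anticomplete to $\Sigma_j$ for all $j\ne i$. Choose the twin $c$ to minimize $\sum_i|W_i(c)|$. Suppose there is a bypass for $c$, and let $q,R_1,R_2$ be as in Lemma~\ref{lem:bypass}.

The set $W_1(c)$ includes $R_1\setminus q$, and so contains a neighbor of $q$. Hence $W_1(q)\neq W_1(c)$. By the choice of $c$, there is an index $i$ with $W_i(q)\not\subseteq W_i(c)$, and so $W_i(q)$ contains a neighbor of $c$. Take an induced path $S$ in $W_i(q)$ from a terminal in $D_i$ to a neighbor $y$ of $c$, such that $c$ has no other neighbor in $S$. By the symmetry between $R_1$ and $R_2$ we may assume $i\ne1$. Choose $j\notin\{1,i\}$. Extending $S$ through $c$ and $r_j$ to a terminal in $D_j$ shows that $\|S\|\equiv2$.

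Let $x$ be the neighbor of $q$ in $R_1$. By (1) applied to $q$, the path $S$ is anticomplete to $R_1\setminus\{q,x\}$. By (1) applied to $c$, the path $S\setminus y$ is anticomplete to $R_1\setminus q$. Also $x\ne y$, since $S$ avoids $N[q]$. If $x,y$ are adjacent, then $S\cup(R_1\setminus q)$ is an induced path between terminals, of length $\equiv2+1+2$. If they are not, then joining $R_1$ to $S$ by $q\dd r_j\dd c\dd y$ gives an induced path between terminals, of length $\equiv0+3+2$. Both are impossible.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{cor:rigid}
Let $X,M$ be disjoint sets of vertices of a $0$-hole-free graph, where $M$ is stable, $|M|\ge3$, and some component of $X$ contains a neighbor of every vertex of $M$. Suppose that for some $\rho$ and all distinct $t_1,t_2,t_3\in M$, every induced $t_1t_2$-path with interior in $X\cup\{t_3\}$ has length $\equiv\rho$. Then there exists $c\in X\cup M$ such that every component of $X\setminus N[c]$ has at most $|M|/2$ neighbors in $M\setminus N[c]$.
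\end{corollary}
\begin{proof}
Every induced path of $X\cup M$ between two vertices of $M$ has length $\equiv\rho$. Indeed, if the path has an interior vertex in $M$, then three of its vertices in $M$ that are consecutive along it show that $2\rho\equiv\rho$. In that case $\rho\equiv0$, and the path is a concatenation of paths of length $\equiv0$.

Choose $j\in\{1,2,3\}$ with $2j+\rho\equiv0$. Take the component of $X\cup M$ that contains $M$, and attach a new path of length $j$ at each vertex of $M$. This creates no holes. Now apply Theorem~\ref{thm:rigid}, with the free ends of the new paths as terminals. The vertex $c$ has degree at least three, so it belongs to $X\cup M$.
\end{proof}

\section{Breaking one side of a separation}\label{sec:side}

From now on let
\[
h=2\lceil\sqrt{\log n}\,\rceil,\qquad N=6^{6h},\qquad \eps=N^{-8}.
\]
Thus $1/\eps=2^{O(\sqrt{\log n})}$. By Ramsey's theorem, every coloring of the pairs of an $N$-element set with six colors has a monochromatic subset of size $h$.

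\begin{theorem}\label{thm:side}
Let $A,B,T$ be pairwise disjoint sets of vertices of a position, where $A$ is anticomplete to $B$ and $T\ne\emptyset$. In at most $7/\eps$ rounds we can force the following: for some $X\in\{A,B\}$, every component of what remains of $X$ has at most $(1-\eps)|T|$ neighbors in what remains of $T$.
\end{theorem}
\begin{proof}
Throughout, $|T|$ is the original size of $T$. If $|T|\le1/\eps$, it suffices to play one vertex of $T$. So assume $|T|>1/\eps$.

A \emph{pattern} of a position is a tuple $(X,t_1,t_2,t_3,\gamma)$, where $X\in\{A,B\}$, $\gamma\in\mathbb Z_3$, the vertices $t_1,t_2,t_3\in T$ are distinct and present, and the position has an induced $t_1t_2$-path of length $\equiv\gamma$ with interior in $X\cup\{t_3\}$. There are at most $6|T|^3$ patterns, and deleting vertices creates no new ones. It is therefore enough to show that we can always either achieve the goal in one play or destroy at least $\eps|T|^3$ patterns.

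Suppose that neither is possible in some nonnull position $H$. We now write $A,B$ for what remains of these sets. For every $c\in V(H)$ and $X\in\{A,B\}$, some component of $X\setminus N[c]$ has a set $T(c,X)$ of more than $(1-\eps)|T|$ neighbors in $T\setminus N[c]$. In particular, each $N[c]$ contains fewer than $\eps|T|$ vertices of $T$, and some component of $X$ has a set $T_X$ of more than $(1-\eps)|T|$ neighbors in $T$.

Let $t_1,t_2,\dots$ be independent uniformly random members of $T$. Call $(t_1,\dots,t_j)$ \emph{regular} if its terms are distinct, are pairwise nonadjacent, and lie in $T_A\cap T_B$. For $j\ge3$, this fails with probability at most $2j\eps+\binom j2\eps\le j^2\eps$.

For distinct nonadjacent $t,t'\in T$, say that $t''$ is \emph{$X$-useful} for $\{t,t'\}$ if $(X,t,t',t'',\gamma)$ is a pattern for at least two values of $\gamma$. Let $p_X(t,t')$ be the proportion of vertices of $T$ that are $X$-useful for $\{t,t'\}$. For all other pairs put $p_X=0$.

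\stmt{1}{The expected value of $p_A(t_1,t_2)\,p_B(t_1,t_2)$ is at most $18\eps$.}
This expected value is the probability that $t_3$ is $A$-useful and $t_4$ is $B$-useful for $\{t_1,t_2\}$. With probability at least $1-18\eps$, the following all hold:
\begin{itemize}
\item $(t_1,t_2,t_3,t_4)$ is regular;
\item playing $t_4$ destroys no pattern $(A,t_1,t_2,t_3,\gamma)$; and
\item playing $t_3$ destroys no pattern $(B,t_1,t_2,t_4,\gamma)$.
\end{itemize}
Suppose that they hold and that both $t_3$ and $t_4$ are useful. Then there are induced $t_1t_2$-paths of two residues with interior in $(A\cup\{t_3\})\setminus N[t_4]$, and of two residues with interior in $(B\cup\{t_4\})\setminus N[t_3]$. These two sets are anticomplete, so a path of the first kind and a path of the second kind form a hole. The sum of two $2$-element subsets of $\mathbb Z_3$ is all of $\mathbb Z_3$. Hence one of these holes is a $0$-hole, a contradiction. This proves (1).

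\medskip
For each unordered pair $\{t,t'\}$, choose a \emph{side} $X\in\{A,B\}$ minimizing $p_X(t,t')$. By (1), the expected value of this minimum is at most $\sqrt{18\eps}\le5\sqrt\eps$.

\stmt{2}{There is a regular sequence $(t_1,\dots,t_N)$ such that
\begin{itemize}
\item no $t_l$ is $X$-useful for a pair $\{t_i,t_j\}$ whose side is $X$; and
\item for every $c\in V(H)$ and $X\in\{A,B\}$, fewer than $h/2$ of its terms lie outside $T(c,X)$.
\end{itemize}}
A random sequence is not regular with probability at most $N^2\eps=N^{-6}$. The first condition fails with probability at most $5N^3\sqrt\eps=5/N$. Since $N^{h/2}\ge n$, the second fails with probability at most $2n(N\eps)^{h/2}\le2N^{-3h}$. These sum to less than one. This proves (2).

\medskip
Take such a sequence. Color each pair $\{t_i,t_j\}$ by $(X,\rho)$, where $X$ is its side and $\rho$ is the residue of some induced $t_it_j$-path with interior in $X$. Such a path exists since $t_i,t_j\in T_X$. Let $M$ be a monochromatic set of size $h$, with color $(X,\rho)$.

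By the first condition of (2), Corollary~\ref{cor:rigid} applies to $X$ and $M$. It gives a vertex $c$ with $|M\cap T(c,X)|\le h/2$, contrary to the second condition.
\end{proof}

\section{Components attached to a separator}\label{sec:torso}

In this section we study the components of $H\setminus Y$, where $H$ is $0$-hole-free. We first treat the case where they all have few neighbors, and then the case where many of them have many neighbors.

\subsection{Components with few neighbors}
The next lemma is a variant of Thomassen's theorem~\cite{Tho} on cycle lengths in subdivided walls. Let $\Gamma$ be the cubic planar graph consisting of two cycles $x_1\cdots x_{82}$ and $y_1\cdots y_{82}$ and the \emph{rungs} $x_iy_i$. Let $F$ be obtained from $\Gamma$ by subdividing each edge three times.

\begin{lemma}\label{lem:minor}
No $0$-hole-free graph has $F$ as an induced minor.
\end{lemma}
\begin{proof}
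Suppose there are branch sets $X_v$ $(v\in V(F))$. For each edge $e=uv$ of $\Gamma$, take a minimal path $P_e$ with neighbors in $X_u$ and $X_v$, inside the three branch sets that subdivide $e$. Choose a vertex $m_e$ of $P_e$ in the middle branch set; it divides $P_e$ into two halves.

For each $v\in V(\Gamma)$ and each two edges $e,f$ at $v$, choose an induced path from $m_e$ to $m_f$ inside the union of $X_v$ and the adjoining halves of $P_e$ and $P_f$. Since $v$ has degree three and $2$ is invertible modulo three, there are residues $a(v,e)$ such that each chosen path has length $\equiv a(v,e)+a(v,f)$. Give the edge $e=uv$ the weight $a(u,e)+a(v,e)$. For every cycle of $\Gamma$, the corresponding chosen paths form a hole whose length is congruent to the weight of the cycle. So no cycle of $\Gamma$ has weight zero.

Label each index $i$ by three residues: the weights of the paths $x_1\cdots x_i$ and $y_1\cdots y_i$, and the weight of the rung $x_iy_i$. Since $82>3\cdot27$, four indices $i<j<k<l$ have the same label. Let $\omega$ be the weight of their rungs, and let $\lambda\not\equiv0$ be the weight of the cycle $x_1\cdots x_{82}$.

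The two cycles that use only the rungs $i,j$ and contain $y_i\cdots y_j$ have weights $2\omega$ and $2\omega+\lambda$. The cycle formed by all four rungs and the arcs $y_i\cdots y_j$, $x_j\cdots x_k$, $y_k\cdots y_l$ and $x_l\cdots x_{82}x_1\cdots x_i$ has weight $\equiv\omega+\lambda$. One of these three weights is zero, a contradiction.
\end{proof}

Korhonen and Lokshtanov~\cite{KL} proved that, for each fixed $F$, every $m$-edge graph with no $F$ induced minor has a balanced separator of size $O(\sqrt m)$. Dvo\v{r}\'ak and Norin~\cite{DN} proved that if every subgraph of a graph has a balanced separator of size at most $b$, then its treewidth is $O(b)$. Together these give the following.

\begin{theorem}\label{thm:KL}
Every $m$-edge graph with no $F$ induced minor has treewidth $O(\sqrt m)$.
\end{theorem}

\begin{lemma}\label{lem:torso}
There is an absolute constant $C\ge1$ with the following property. Let $H$ be $0$-hole-free, let $Y$ be a $U$-separator of $H$, and let $s\ge1$. Suppose that every vertex of $Y$, and every component of $H\setminus Y$, has at most $s$ neighbors in $Y$. Then $H$ has a $U$-separator of size at most $Cs^{1/12}|Y|^{11/12}$.
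\end{lemma}
\begin{proof}
We may assume $s<|Y|$; put $\sigma=s/|Y|$. Let $H^+$ be obtained from $H[Y]$ by making $N(D)$ a clique for each component $D$ of $H\setminus Y$.

\stmt{1}{$F$ is not an induced minor of $H^+$.}
Suppose it is, and choose the branch sets with minimal union. The branch set of a vertex of degree two is then a path, in which exactly one vertex has neighbors in each of the two adjacent branch sets.

Since $F$ has no triangle, each clique $N(D)$ meets at most two branch sets. Every edge of $F$ has an end of degree two, so if $N(D)$ meets two branch sets, it meets one of them in just one vertex. In that case add $D$ to the other one. If $N(D)$ meets exactly one branch set, add $D$ to it. The enlarged sets show that $F$ is an induced minor of $H$, contrary to Lemma~\ref{lem:minor}. This proves (1).

\stmt{2}{$H^+$ has at most $4\sigma^{1/6}|Y|^2$ edges.}
Let $H^+$ have $\beta|Y|^2/2$ edges that are not edges of $H$. For each of them, fix a component of $H\setminus Y$ and an induced path of $H$ between its ends with interior in that component. For some $\gamma$, at least a third of these paths have length $\equiv\gamma$. Let $H_\gamma$ be the graph on $Y$ formed by the corresponding edges.

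Choose $y_1,\dots,y_6\in Y$ independently and uniformly, reading subscripts modulo six. The largest eigenvalue of $H_\gamma$ is at least its average degree. So the six vertices form a closed walk in $H_\gamma$ with probability at least $(\beta/3)^6$.

The probability that two of them are equal or adjacent in $H$ is at most $15(s+1)/|Y|\le30\sigma$. The probability that some $y_l$ has a neighbor in the component fixed for a pair $y_iy_{i+1}$ with $l\notin\{i,i+1\}$ is at most $24\sigma$. If we have a closed walk and neither of these events occurs, then the six fixed paths form a hole of length $\equiv6\gamma\equiv0$. Hence $(\beta/3)^6\le54\sigma$, and so $\beta\le6\sigma^{1/6}$. Since $H[Y]$ has at most $\sigma|Y|^2/2$ edges, this proves (2).

\medskip
By (1), (2) and Theorem~\ref{thm:KL}, $H^+$ has a tree-decomposition whose bags have size $O(\sigma^{1/12}|Y|)$. Assign each vertex of $U\cap Y$ to a node whose bag contains it. For each component $D$ of $H\setminus Y$, assign all of $U\cap D$ to one node whose bag includes the clique $N(D)$. Choose a node $z$ such that at most $|U|/2$ vertices are assigned to each component of the tree minus $z$, and let $S$ be the bag of $z$.

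A component of $H\setminus S$ that avoids $Y$ is a component of $H\setminus Y$. A component that meets $Y$ has all its vertices in $U$ assigned to one component of the tree minus $z$. In either case it contains at most $|U|/2$ members of $U$, so $S$ is a $U$-separator.
\end{proof}

\subsection{Many components with many neighbors}
Let $Y,L_0$ be nonempty subsets of $V(G)$, and let $H$ be a position. A \emph{link} of $H$ is a tuple $(u,y,y',\gamma)\in L_0\times Y^2\times\mathbb Z_3$ such that $u$ lies in a component $D$ of $H\setminus Y$, and $H$ has an induced $yy'$-path of length $\equiv\gamma$ with nonempty interior contained in $D$. There are at most $3|L_0||Y|^2$ links, and deleting vertices creates no new ones.

\begin{lemma}\label{lem:many}
Let $0<\theta\le1$, and put $p=\theta^{17}/3000$ and $\eta=p^3/25$. Suppose that at least $|L_0|/4$ vertices of $L_0$ lie in components of $H\setminus Y$ that have at least $\theta|Y|$ neighbors in $H$ and contain at most $\eta|L_0|$ vertices of $L_0$. Then there is a vertex of $H$ such that playing it deletes at least $\eta|Y|$ vertices of $Y$ or destroys at least $\eta|L_0||Y|^2$ links.
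\end{lemma}
\begin{proof}
Suppose not, and let $L'$ be the set of vertices of $L_0$ in such components. For $u\in L'$, say that $(y_1,y_2,y_3)\in Y^3$ is \emph{$(u,\gamma)$-good} if its terms are distinct and pairwise nonadjacent, and $(u,y_i,y_j,\gamma)$ is a link for all $i\ne j$.

Fix $u\in L'$ and choose $17$ members of $Y$ independently and uniformly. With probability at least $\theta^{17}-136\eta\ge\frac34\theta^{17}$, they are distinct, pairwise nonadjacent neighbors of the component containing $u$. Every $3$-coloring of the edges of $K_{17}$ has a monochromatic triangle. So in that case one of the $680$ triples is $(u,\gamma)$-good for some $\gamma$. It follows that there is a fixed $\gamma$ such that a random triple from $Y$ is $(u,\gamma)$-good for a random $u\in L'$ with probability at least $p$.

Now choose $u_1,u_2,u_3\in L'$ and $y_1,y_2,y_3\in Y$ independently and uniformly. By convexity, with probability at least $p^3$ the triple $(y_1,y_2,y_3)$ is $(u_i,\gamma)$-good for each $i$. The probability that two of the $u_i$ lie in the same component of $H\setminus Y$ is at most $12\eta$. The probability that, for some $i$, playing $y_i$ destroys the link $(u_i,y_{i+1},y_{i+2},\gamma)$ is also at most $12\eta$; here subscripts are read modulo three.

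Since $24\eta<p^3$, there is a choice for which the triple is good for all three $u_i$ and neither of these events occurs. For each $i$ we then have an induced $y_{i+1}y_{i+2}$-path of length $\equiv\gamma$ that avoids $N[y_i]$, and the three interiors lie in different components of $H\setminus Y$. The union of these paths is a $0$-hole, a contradiction.
\end{proof}

\section{Bounding the neighbor-depth}\label{sec:depth}

For $w\ge0$, let $f(w)$ be the least $k$ such that, from every position and for every $U\subseteq V(G)$, we can force in $k$ rounds a position that has a $U$-separator of size at most $w$. Then $f(w)=0$ for $w\ge n$. Also $f(0)\le f(w)+w$, because we can finish by playing the vertices of the separator. Let $\ell=\lfloor\log_{4/3}n\rfloor+1$.

\begin{theorem}\label{thm:recursion}
There is an absolute constant $b$ such that, for all $R\ge1/\eps$ and $w\ge R^b$,
\[
f(w)\le(\ell+1)f(Rw)+R^b.
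\]
\end{theorem}
\begin{proof}
With $C$ as in Lemma~\ref{lem:torso}, put
\[
m=(\ell+1)Rw,\qquad \theta=\bigl(2C(\ell+1)R\bigr)^{-12},\qquad s=\theta m.
\]
Thus $Cs^{1/12}m^{11/12}=w/2$. Let $\eta$ be as in Lemma~\ref{lem:many}, and put $\tau=\eta w/(2\ell)$. Since $n$ is large, $R\ge\max(C,\ell+1)$. Hence $1/\theta$, $1/\eta$, $1/\eps$ and $m/\tau$ are all at most $R^{O(1)}$. By taking $b$ large we may assume that $s\ge1$.

Fix $U$. We maintain two sets $Y$ and $Z$, which only grow, with $|Y|\le m$ and $|Z|\le w/2$. We begin by forcing a $U$-separator of size at most $Rw$. Let $Y$ be this separator, and let $Z=\emptyset$.

At any later time, let $H$ be the current position, and let $H^*$ be the component of $H\setminus Z$ containing more than $|U|/2$ members of $U$. If there is no such component, then $Z$ is the required separator and we stop. The graph $H^*$ only shrinks as the game goes on.

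Call a component of $H^*\setminus Y$ \emph{big} if it has more than $s$ neighbors in $H^*$, and let $L$ be the union of the big components. We will make $L$ empty in a sequence of \emph{phases}.

\stmt{1}{Suppose that $L=L_0\ne\emptyset$ at the start of a phase. In at most $f(Rw)+R^{O(1)}$ rounds we can achieve $|L|\le\frac34|L_0|$, adding at most $Rw$ vertices to $Y$ and at most $w/(2\ell)$ vertices to $Z$.}
First force an $L_0$-separator $S$ of size at most $Rw$, and add $S\cap L_0$ to $Y$. This does not affect the components outside $L_0$, so we still have $L\subseteq L_0$. Every big component now has at most $|L_0|/2$ vertices. The set $Y$ stays fixed for the rest of the phase, so from now on $L$ only shrinks.

For $u,u'\in L_0$ we define $\kappa(u,u')$ as follows.
\begin{itemize}
\item If one of $u,u'$ is not in $H^*\setminus Y$, then $\kappa(u,u')=0$.
\item If they lie in the same component of $H^*\setminus Y$, then $\kappa(u,u')=|Y|$.
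\item If they lie in distinct components $D,D'$, then $\kappa(u,u')$ is the least size of a set, disjoint from $D\cup D'$, that separates $D$ from $D'$ in $H^*$. This is at most $|Y|$.
\end{itemize}
These numbers never increase during the rest of the phase. Their sum $\Psi$ over all $u,u'\in L_0$ is at most $m|L_0|^2$.

Call a big component \emph{heavy} if it has more than $\eta|L_0|$ vertices. As long as $|L|>\frac34|L_0|$, we act according to the following cases.

\emph{Case 1: two heavy components $D,D'$ are separated in $H^*$ by a set $T$ of size at most $\tau$, disjoint from both.} Add $T$ to $Z$. One of $D,D'$ leaves $H^*$, so $|L|$ falls by more than $\eta|L_0|$. This happens at most $1/\eta$ times, and so adds at most $\tau/\eta=w/(2\ell)$ vertices to $Z$ in total.

\emph{Case 2: there are two heavy components $D,D'$, but Case 1 does not apply.} Let $T$ be a smallest set that is disjoint from $D\cup D'$ and separates them in $H^*$. Then $|T|>\tau$. Let $A,B$ be the components of $H^*\setminus T$ that include $D,D'$ respectively, and use Theorem~\ref{thm:side} in $H^*$. We may assume that afterwards every component of what remains of $A$ has at most $(1-\eps)|T|$ neighbors in what remains of $T$.

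Let $u\in D$ and $u'\in D'$. If both are still in $H^*$, then the neighbors of the component of $A$ containing $u$ separate the components of $H^*\setminus Y$ containing $u$ and $u'$. So in any case $\kappa(u,u')$ has fallen from $|T|$ to at most $(1-\eps)|T|$. Thus $\Psi$ falls by at least $\eps\tau\eta^2|L_0|^2$. This case therefore occurs at most $m/(\eps\tau\eta^2)$ times, and it takes at most $7/\eps$ rounds each time.

\emph{Case 3: there is at most one heavy component.} Then more than $|L_0|/4$ vertices lie in big components that are not heavy, and each of these components has more than $s\ge\theta|Y|$ neighbors. Play the vertex given by Lemma~\ref{lem:many} applied to $H^*$. It deletes at least $\eta|Y|$ vertices of $Y$ from $H^*$, or destroys at least $\eta|L_0||Y|^2$ links of $H^*$. So this case occurs at most $4/\eta$ times.

The three cases together use $R^{O(1)}$ rounds. This proves (1).

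\medskip
After at most $\ell$ phases $L$ is empty, and we have $|Y|\le m$ and $|Z|\le w/2$ as required. Now, as long as some vertex of $H^*$ has more than $s$ neighbors in $Y\cap V(H^*)$, we play it. This takes at most $m/s=1/\theta$ rounds.

The set $Y\cap V(H^*)$ is a $U$-separator of $H^*$, because $Y$ includes the separator with which we began. Lemma~\ref{lem:torso} therefore gives a $U$-separator of $H^*$ of size at most $Cs^{1/12}m^{11/12}=w/2$. Its union with $Z$ is a $U$-separator of $H$ of size at most $w$. In all, we have used at most $(\ell+1)f(Rw)+R^{O(1)}$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Take $R=2^{\sqrt{\log n\log\log n}}$, which is at least $1/\eps$ for large $n$. Let $j=\lceil\log n/\log R\rceil$, so that $f(R^{b+j})=0$. Applying Theorem~\ref{thm:recursion} $j$ times gives $f(R^b)\le(\ell+1)^jR^b$. Hence
\[
f(0)\le\bigl((\ell+1)^j+1\bigr)R^b=2^{O(\sqrt{\log n\log\log n})}.
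\]
From any position $H$, taking $U=V(H)$, we can force in $f(0)$ rounds that every component has at most $|H|/2$ vertices. The result follows from Lemma~\ref{lem:game}.
\end{proof}

\section{The algorithm}\label{sec:alg}

In this section $G$ is an arbitrary graph with $n\ge2$ vertices. We use the following result from~\cite{BKR}, and include its short proof.

\begin{lemma}\label{lem:computend}
Given $G$ and $k\ge1$, we can decide in time $n^{O(k)}$ whether $\nd(G)\le k$. If so, and $G$ is connected, we can also find a vertex $v$ with $\nd(G\setminus N[v])\le k-1$.
\end{lemma}
\begin{proof}
Treat the components separately. In a connected graph, test each vertex $v$ recursively to see whether $\nd(G\setminus N[v])\le k-1$. If no vertex passes, then $\nd(G)>k$. If $v$ passes, then by \eqref{eq:pivot} we may delete $v$ and continue with the same $k$. Altogether this makes at most $n^2$ calls with parameter $k-1$.
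\end{proof}

\begin{theorem}\label{thm:dp}
There is an algorithm with the following specifications:
\begin{description}
\item[Input:] A graph $G$ with $n$ vertices, and an integer $k\ge1$ with $\nd(G)\le k$.
\item[Output:] Decides whether $G$ has a $0$-hole.
\item[Running time:] $n^{O(k)}$.
\end{description}
\end{theorem}
\begin{proof}
Let $B,W\subseteq V(G)$ be disjoint. Call $X\subseteq W$ \emph{$B$-admissible} if $X$ induces a forest, every vertex of $X$ has exactly two neighbors in $X\cup B$, and every vertex of $B$ has at most two neighbors in $X$. Each component of such a set $X$ is a path joined to $B$ by exactly two edges.

For each component, record the ends in $B$ of these two edges, and the residue of the length of the component with these two edges added. The multiset of these records is the \emph{type} of $X$. It has at most $|B|$ members, so there are $n^{O(|B|)}$ possible types. Let $\mathcal T(B,W)$ be the set of types of $B$-admissible subsets of $W$.

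Suppose $\nd(W)\le j$. We compute $\mathcal T(B,W)$ recursively. If $W$ is empty, there is only the empty type. If $W$ is disconnected, we compute the answer for each component and combine the components one at a time. We take unions of types, and discard those in which some vertex of $B$ occurs more than twice.

If $W$ is connected, find $v\in W$ with $\nd(W\setminus N[v])\le j-1$ using Lemma~\ref{lem:computend}. The types of the admissible sets avoiding $v$ form $\mathcal T(B,W\setminus v)$. For the admissible sets $X$ containing $v$, we try each possibility for the set $I$ of neighbors of $v$ in $X$; it has size at most two. Put $B'=B\cup I\cup\{v\}$. Then $X\setminus B'$ is a $B'$-admissible subset of $W\setminus N[v]$. Conversely, given such a subset $X'$, its type and the graph induced on $B'$ determine whether $X'\cup I\cup\{v\}$ is $B$-admissible, and if so, its type. So it suffices to compute $\mathcal T(B',W\setminus N[v])$, with parameter $j-1$.

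To detect a $0$-hole, enumerate all induced paths $x\dd y\dd z$ and compute $\mathcal T(\{x,z\},V(G)\setminus N[y])$. There is a $0$-hole containing $x\dd y\dd z$ if and only if this set contains the type whose only record has ends $x,z$ and residue one.

Throughout the recursion, $|B|\le3k+2$. Each call with parameter $j$ leads to $O(n)$ calls with parameter $j$, and to $O(n^3)$ calls with parameter $j-1$. Hence the running time is $n^{O(k)}$.
\end{proof}

We can now prove the main result, which we restate.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.} \textit{There is a deterministic algorithm with the following specifications:}
\begin{description}
\item[Input:] \textit{A graph $G$ with $n$ vertices.}
\item[Output:] \textit{A hole of $G$ whose length is a multiple of three, or a determination that there is none.}
\item[Running time:] \textit{$n^{O(k)}$, where $k=2^{O(\sqrt{\log n\log\log n})}$.}
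\end{description}

\begin{proof}
Order the vertices, and let $G_i$ be the subgraph induced on the first $i$ of them. For $i=1,2,\dots,n$ in turn, compute $\nd(G_i)$ by applying Lemma~\ref{lem:computend} with increasing values of the parameter. Then use Theorem~\ref{thm:dp} to test whether $G_i$ has a $0$-hole.

If no test succeeds, $G$ is $0$-hole-free. Otherwise stop at the first $G_i$ with a $0$-hole. Go through its vertices one at a time, deleting each one whose deletion leaves a $0$-hole, as tested by Theorem~\ref{thm:dp}. What remains is a $0$-hole.

Whenever we process $G_i$, the graph $G_{i-1}$ is $0$-hole-free. By \eqref{eq:pivot}, $\nd(G_i)\le\nd(G_{i-1})+1$. So by Theorem~\ref{thm:depth}, every graph we test has neighbor-depth $2^{O(\sqrt{\log n\log\log n})}$, and the running time is as claimed.
\end{proof}

\begin{corollary}
In time $2^{n^{o(1)}}$ we can decide whether an $n$-vertex graph is ternary, and find a stable set of maximum weight in an $n$-vertex $0$-hole-free graph. Unless the Exponential Time Hypothesis fails, neither these problems nor the detection of a $0$-hole is NP-hard.
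\end{corollary}
\begin{proof}
For the first problem, test for a triangle and apply Theorem~\ref{thm:main}. For the second, use the algorithm of~\cite{BKR}: treat components separately, and in a connected graph branch on whether the vertex given by Lemma~\ref{lem:computend} belongs to the stable set. This takes time $n^{O(\nd(G))}$, so Theorem~\ref{thm:depth} applies. A polynomial-time reduction from 3-SAT to any of the three problems, or to its complement, would solve 3-SAT in subexponential time.
\end{proof}

We do not know whether $0$-hole-free graphs have polylogarithmic neighbor-depth. If they do, then the algorithm above, without any change, runs in quasi-polynomial time.

\end{document}
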